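\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\let\phi\varphi
\newcommand\A{\mathbb A}
\newcommand\prog{\mathcal P}
\DeclareMathOperator\CSP{CSP}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}

\title[$n$-permutability and symmetric Datalog]{A short proof that
$n$-permutability turns linear Datalog into symmetric Datalog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of A.~Kazda: If a finite
relational structure $\A$ has Hagemann-Mitschke polymorphisms and linear
Datalog solves $\CSP(\A)$, then so does symmetric Datalog. The original
argument rests on a Ramsey-type construction. Ours rests on the observation
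that, as we compose the relations of a subdirect path from left to right,
a step can be reversed whenever the relation it starts from turns up again
later. The number of variables in the resulting program does not depend on the
number of Hagemann-Mitschke terms.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of T.~Feder and M.~Vardi~\cite{FV}, Datalog has been a standard
way to describe consistency algorithms for the Constraint Satisfaction Problem
(CSP). Its linear fragment, studied by V.~Dalmau~\cite{Dalmau}, can be
evaluated in nondeterministic logspace. The symmetric fragment of L.~Egri,
B.~Larose and P.~Tesson~\cite{ELT} can be evaluated in deterministic logspace.
A.~Kazda~\cite{Kazda} proved that the two fragments solve the same problems
$\CSP(\A)$ as long as the polymorphisms of $\A$ generate an $n$-permutable
variety. Our aim is to prove this theorem, in full generality, by a much
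shorter argument.

The case $n=2$ follows from an earlier theorem of V.~Dalmau and
B.~Larose~\cite{DL}, and L.~Egri~\cite{Egri} gave a short proof of that case.
For general $n$, the only previous proof we know of is the one
in~\cite{Kazda}. We keep its outline: We reduce to paths, run one symmetric
program inside another, and shrink the domains where a path is not subdirect.

The difference lies in the hard part, where $n$-permutability is used. Kazda
finds ``braids'' of solutions by Ramsey's theorem and deduces that a subdirect
path has few ``backward edges''. He then compresses the path by means of
undirected reachability relations, which he has to show to be primitive
positive definable, so that subdirectness fails in every window of bounded
length. We instead derive the composition of a whole subdirect path, however
long, in one sweep. All this takes is the pigeonhole principle and an easy
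fact about walks in digraphs. The braids, Ramsey's theorem, the compression
and the windows all disappear.

The plan is as follows. Section~\ref{secStack} recalls how a symmetric program
can use statements that it has already derived. Section~\ref{secTight} deals
with subdirect (we will say tight) paths, and Section~\ref{secPaths} with all
paths. In Section~\ref{secFinal} we read a path off a linear Datalog
derivation, which finishes the proof. We prove every lemma that we use.

\section{Preliminaries}

For binary relations $R,S$ on a set $D$, we denote by $\dom R$ and $\ran R$
the projections of $R$ to the first and the second coordinate. We compose from
left to right:
\[
 R\circ S=\{(a,c)\colon \exists b,\ (a,b)\in R,\ (b,c)\in S\}.
\]
The $m$-fold composition of $R$ is $R^m$. We also view $R$ as a digraph; all
walks are directed.

\subsection{Algebras and relational structures}
A \emph{relational structure} $\A$ is a finite set $A$ with finitely many
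\emph{basic relations} of positive arity. A \emph{polymorphism} of $\A$ is an
operation on $A$ that, applied coordinatewise, preserves each basic relation.
Ternary operations $p_0,\dots,p_n$ form a chain of \emph{Hagemann-Mitschke
terms} if
\[
 p_0(x,y,z)=x,\qquad p_i(x,x,y)=p_{i+1}(x,y,y)\quad(0\leq i<n),\qquad
 p_n(x,y,z)=z.
\]
Such terms characterize $n$-permutable varieties~\cite{HM}, but we will only
need the identities.

We call a relation on $A^k$ \emph{admissible} if all polymorphisms of $\A$,
acting on $A^k$ coordinatewise, preserve it. Compositions, intersections,
products and projections of admissible relations are clearly admissible.

\subsection{Constraint Satisfaction Problem}
An \emph{instance} $I=(V,\mathcal C)$ of $\CSP(\A)$ has a finite set $V$ of
variables and a set $\mathcal C$ of \emph{constraints} $R(\sigma)$, where $R$
is a basic relation and $\sigma$ a tuple of variables. A \emph{solution} is a
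map $f\colon V\to A$ with $f(\sigma)\in R$ for each constraint $R(\sigma)$.
For $X\subseteq V$, the instance $I_{\upharpoonright X}$ has variable set $X$
and those constraints of $I$ whose variables all lie in $X$.

\subsection{Datalog}
A \emph{Datalog program} is a finite set of rules
\[
 R(\rho)\leftarrow S_1(\sigma_1),\dots,S_m(\sigma_m)\qquad(m\geq0).
\]
Given $I$, the program starts from the constraints of $I$. Whenever
substituting variables of $I$ into a rule turns its right side into facts
already obtained, it derives the left side. Some predicates are marked as
\emph{goals}, and the program \emph{decides} $\CSP(\A)$ if it derives a goal
exactly on the instances with no solution.

Predicates that occur on left sides are called \emph{IDBs}. A program is
\emph{linear} if no right side contains more than one IDB atom. If a linear
rule has an IDB atom on the right, its \emph{mirror image} is obtained by
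exchanging this atom with the left side. A linear program is \emph{symmetric}
if it is closed under mirror images.

We use the maximal symmetric program $\prog_\A^r$ of~\cite{Kazda}, for $r$ no
smaller than the arities of the basic relations. Besides the input predicates,
it has an IDB for every relation on $A$ of arity $1,\dots,r$, admissible or
not. The empty relations are the goals. Its rules are all the linear rules
with at most $r$ variables and no repeated atom on the right such that both the
rule and its mirror image (if there is one) are true implications about
elements of $A$. Since the rules are true, every solution of $I$ satisfies
everything that $\prog_\A^r$ derives. Hence $\prog_\A^r$ never derives a goal
on an instance that has a solution.

We can now state the theorem we are going to prove.

\begin{thm}[A. Kazda]\label{thmMain}
Suppose that some linear Datalog program decides $\CSP(\A)$ and that the
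polymorphisms of $\A$ include a chain of Hagemann-Mitschke terms. Then
$\prog_\A^r$ decides $\CSP(\A)$ for some $r$.
\end{thm}

\section{Stacking symmetric derivations}\label{secStack}

Fix an instance $I=(V,\mathcal C)$ of $\CSP(\A)$. A \emph{statement} is any
condition on the values of a nonempty set $X\subseteq V$ of variables. By
listing $X$ in a fixed order, we identify it with an atom $R(\sigma)$ where
$R\subseteq A^{|X|}$. It is a \emph{tautology} if $R=A^{|X|}$. When we say that
statements are equivalent, or that one implies another, we refer to all
assignments of values and not just to solutions.

\begin{defi}
Statements $\phi,\psi$ are \emph{one $r$-step apart} if their variables lie in
a set $X\subseteq V$ of size at most $r$ such that $\phi$ and $\psi$ have the
same truth value on each solution of $I_{\upharpoonright X}$. We write
$\phi\sim_r\psi$ if a sequence of $r$-steps joins $\phi$ to $\psi$, and
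$\vdash_r\phi$ if such a sequence joins a tautology to $\phi$.
\end{defi}

The relation $\sim_r$ is symmetric and transitive. Both $\phi\sim_r\psi$ and
$\vdash_r\phi$ stay true when we increase $r$.

\begin{obs}\label{obsDerive}
If $\vdash_r\phi$ and all basic relations have arity at most $r$, then
$\prog_\A^r$ derives $\phi$ on $I$.
\end{obs}
\begin{proof}
A tautology is derived by a rule with empty right side. Suppose that $X$
witnesses an $r$-step from $\psi$ to $\psi'$, and let $C_1,\dots,C_m$ be the
constraints of $I_{\upharpoonright X}$. The rule
$\psi'\leftarrow\psi,C_1,\dots,C_m$ and its mirror image are both true, so they
belong to $\prog_\A^r$.
\end{proof}

The next lemma says that, at the cost of extra variables, we can treat derived
statements as if they were constraints. The trick is due to Dalmau and
Larose~\cite[Lemma~11]{DL}; see also~\cite[Section~3]{Kazda}.

\begin{lem}\label{lemStack}
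Let $\theta,\theta',\phi_1,\dots,\phi_m$ be statements whose variables all lie
in a set $Y$ of size at most $s$. Assume that $\vdash_r\phi_i$ for each $i$,
and let $\Phi=\phi_1\wedge\dots\wedge\phi_m$.
\begin{enumerate}
\item If $\theta\wedge\Phi$ is equivalent to $\theta'\wedge\Phi$, then
  $\theta\sim_{r+s}\theta'$.
\item If $\Phi$ implies $\theta$, then $\vdash_{r+s}\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\psi_0,\dots,\psi_t=\phi_i$ be a sequence of $r$-steps that starts with a
tautology, and let $\eta$ be any statement with variables in $Y$. Adding $Y$ to
the witnessing sets shows that
\[
 \eta,\quad \eta\wedge\psi_0,\quad \eta\wedge\psi_1,\quad\dots,\quad
 \eta\wedge\psi_t
\]
is a sequence of $(r+s)$-steps. Thus $\eta\sim_{r+s}\eta\wedge\phi_i$. Using
this for $i=1,\dots,m$ in turn gives $\eta\sim_{r+s}\eta\wedge\Phi$. In (1) we
therefore have
$\theta\sim_{r+s}\theta\wedge\Phi\sim_{r+s}\theta'\wedge\Phi\sim_{r+s}\theta'$.
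Part (2) is part (1) with a tautology for $\theta'$.
\end{proof}

\section{$n$-permutability on tight paths}\label{secTight}

In this section and the next, we assume that $\A$ has Hagemann-Mitschke
polymorphisms $p_0,\dots,p_n$. We keep $I$ fixed, choose $k\geq1$, and put
\[
 D=A^k,\qquad N=|D|,\qquad K=2^{N^2}.
\]
Note that $K$ is the number of binary relations on $D$.

We use the operations $p_i$ only in the following lemma. It is a variant of
the classical fact that in an $n$-permutable variety, each edge of a reflexive
compatible relation lies on a closed walk~\cite{HM}.

\begin{lem}\label{lemWalk}
Let $R\subseteq D^2$ be admissible with $\dom R=\ran R$. If $(a,b)\in R$, then
$R$ contains a walk from $b$ to $a$.
\end{lem}
\begin{proof}
We can walk forever backward from $a$ and forward from $b$. As $D$ is finite,
the edge $(a,b)$ lies on a walk $W$ whose first and last vertices both lie on
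closed walks of positive length. Let $m$ be a common multiple of these two
lengths, no smaller than the length of $W$. Prolong $W$ along the second closed
walk until it has length $m$, and call its first and last vertices $u$ and $v$.
Then
\[
 (u,u),\ (u,v),\ (v,v)\in R^m.
\]
Let $c_i=p_i(u,v,v)$. Applying $p_i$ to the three pairs above, we get
\[
 (c_{i+1},c_i)=(p_i(u,u,v),\,p_i(u,v,v))\in R^m\qquad(0\leq i<n).
\]
So there is a walk from $c_n=v$ to $c_0=u$, while $W$ takes us from $b$ to $v$
and from $u$ to $a$.
\end{proof}

If $\chi,\chi'\in V^k$ and $E\subseteq D^2$, then $E(\chi,\chi')$ denotes the
statement satisfied by those assignments $f$ for which
$(f(\chi),f(\chi'))\in E$. It has at most $2k$ variables.

\begin{defi}
An \emph{$r$-path} consists of tuples $\chi_0,\dots,\chi_\ell\in V^k$, where
$\ell\geq1$, and admissible relations $E_1,\dots,E_\ell\subseteq D^2$ such that
$\vdash_r E_i(\chi_{i-1},\chi_i)$ for all $i$. The tuples may repeat and share
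variables. The \emph{composite} of the path is the statement
\[
 (E_1\circ\dots\circ E_\ell)(\chi_0,\chi_\ell).
\]
A position $i$ with $0<i<\ell$ is \emph{tight} if $\ran E_i=\dom E_{i+1}$, and
\emph{loose} otherwise. A path is \emph{tight} if it has no loose position.
\end{defi}

A linear program would derive the composite by going through the path from
left to right. The key point of our proof is that on a tight path, all but
fewer than $K$ of its steps are already reversible. This takes the place of the
bound on backward edges in~\cite[Section~4]{Kazda}.

\begin{lem}\label{lemTight}
If $\theta$ is the composite of a tight $r$-path, then $\vdash_{r+3kK}\theta$.
\end{lem}
\begin{proof}
Let $T_i=E_1\circ\dots\circ E_i$, and consider the statements
\[
 \theta_i=T_i(\chi_0,\chi_i),\qquad \phi_i=E_i(\chi_{i-1},\chi_i).
\]
Clearly $\theta_i\wedge\phi_{i+1}$ implies $\theta_{i+1}$. Call an index $i$
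with $1\leq i<\ell$ \emph{recurrent} if $T_i=T_j$ for some $j>i$. The relations
$T_i$ at non-recurrent indices differ from each other and from $T_\ell$, so at
most $K-1$ indices are non-recurrent.

We claim that if $i$ is recurrent, then $\theta_{i+1}\wedge\phi_{i+1}$ implies
$\theta_i$. Take $j>i$ with $T_j=T_i$ and let $R=E_{i+1}\circ\dots\circ E_j$, so
that $T_i\circ R=T_i$. By tightness, every pair in any $E_h$ can be continued
both ways to the ends of the path. Therefore
\[
 \dom R=\dom E_{i+1}=\ran E_i=\ran T_i=\ran T_j=\ran E_j=\ran R.
\]
Now let $(a,c)\in T_{i+1}$ and $(b,c)\in E_{i+1}$; we need $(a,b)\in T_i$.
Continue from $c$ through $E_{i+2},\dots,E_j$ to an element $d$ (if $j=i+1$, let
$d=c$). Then $(a,d)\in T_j=T_i$ and $(b,d)\in R$. Lemma~\ref{lemWalk} gives a
walk in $R$ from $d$ to $b$. Since $T_i\circ R=T_i$, following this walk yields
$(a,b)\in T_i$, as claimed.

The statements $\theta_i,\theta_{i+1},\phi_{i+1}$ involve only the tuples
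$\chi_0,\chi_i,\chi_{i+1}$, so Lemma~\ref{lemStack} applies with $s=3k$.
Suppose that $\vdash_w\theta_i$ for some $w\geq r+3k$.
\begin{itemize}
\item If $i$ is recurrent, then part (1) gives
  $\theta_i\sim_{r+3k}\theta_{i+1}$, and so $\vdash_w\theta_{i+1}$.
\item Otherwise, part (2) gives $\vdash_{w+3k}\theta_{i+1}$.
\end{itemize}
We start with $\theta_1=\phi_1$ and $w=r+3k$, and reach $\theta_\ell=\theta$
after increasing $w$ at most $K-1$ times.
\end{proof}

\section{Symmetric Datalog composes all paths}\label{secPaths}

To handle a general path, we contract its tight pieces and then discard the
unmatched values at each loose position. As in~\cite[Section~6]{Kazda}, the
induction is on the number of values that remain. Let $M=3kK+4k$.

\begin{thm}\label{thmPaths}
If $\theta$ is the composite of an $r$-path, then $\vdash_{r+(N+1)M}\theta$.
\end{thm}
\begin{proof}
Define the \emph{size} of position $i$ as $|\ran E_i\cup\dom E_{i+1}|$. We show
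by induction on $t$, for all $r$ at once, that $\vdash_{r+(t+1)M}\theta$
whenever all loose positions have size at most $t$. The theorem is the case
$t=N$. If $t=0$, then the path is tight and Lemma~\ref{lemTight} applies.

Let $t>0$, and let $0=i_0<i_1<\dots<i_m=\ell$ list the two ends and the loose
positions. Put $B_0=B_m=D$ and
\begin{align*}
 B_j&=\ran E_{i_j}\cap\dom E_{i_j+1} &&(0<j<m),\\
 S_j&=E_{i_{j-1}+1}\circ\dots\circ E_{i_j},\qquad
 F_j=S_j\cap(B_{j-1}\times B_j) &&(0<j\leq m).
\end{align*}
The piece of the path between $i_{j-1}$ and $i_j$ is tight, so
$\vdash_{r+3kK}S_j(\chi_{i_{j-1}},\chi_{i_j})$ by Lemma~\ref{lemTight}. The
statement $F_j(\chi_{i_{j-1}},\chi_{i_j})$ follows from these statements for
$S_{j-1}$, $S_j$ and $S_{j+1}$ (those that exist), which together involve at
most four tuples. By Lemma~\ref{lemStack}(2), the tuples
$\chi_{i_0},\dots,\chi_{i_m}$ and the admissible relations $F_1,\dots,F_m$ thus
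form an $(r+M)$-path.

Any sequence $d_0,\dots,d_\ell$ with $(d_{i-1},d_i)\in E_i$ for all $i$ has
$d_{i_j}\in B_j$ for all $j$, so the composite of the new path is still
$\theta$. For $0<j<m$ the position $i_j$ was loose, whence
\[
 \ran F_j\cup\dom F_{j+1}\subseteq B_j\subsetneq\ran E_{i_j}\cup\dom E_{i_j+1}.
\]
So all positions of the new path have size at most $t-1$, and the induction
hypothesis gives $\vdash_{(r+M)+tM}\theta$.
\end{proof}

\section{From linear derivations to symmetric ones}\label{secFinal}

It remains to find a path with an empty composite in each instance that has no
solution. We do so by unfolding a derivation, which is the standard argument
connecting linear Datalog to bounded pathwidth duality~\cite{Dalmau}.

\begin{lem}\label{lemUnfold}
Let $P$ be a linear Datalog program that decides $\CSP(\A)$ and has at most $k$
variables in each rule. Then every instance $I$ with no solution has a
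$2k$-path such that $E_1\circ\dots\circ E_\ell=\emptyset$.
\end{lem}
\begin{proof}
Since $P$ is linear and derives a goal on $I$, there is a sequence
$\alpha_1,\dots,\alpha_\ell$ of rules of $P$, with variables of $I$ substituted
in, such that $\alpha_\ell$ derives a goal and each atom on the right of
$\alpha_i$ is either a constraint of $I$ or (for $i>1$) the left side of
$\alpha_{i-1}$. Choose $\chi_i\in V^k$ containing all variables of $\alpha_i$,
put $\chi_0=\chi_1$, and let $X_i$ be the set of entries of $\chi_i$. Define
\[
 E_i=\{(f(\chi_{i-1}),f(\chi_i))\colon
 f\text{ is a solution of }I_{\upharpoonright X_{i-1}\cup X_i}\}.
\]
Polymorphisms preserve solutions, so $E_i$ is admissible. The statement
$E_i(\chi_{i-1},\chi_i)$ is one $2k$-step away from a tautology. Hence we have a
$2k$-path.

Let $J$ be the following instance. Take disjoint copies of
$I_{\upharpoonright X_1},\dots,I_{\upharpoonright X_\ell}$, write $(v,i)$ for
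the $i$-th copy of $v$, and identify $(v,i-1)$ with $(v,i)$ whenever $i>1$ and
$v\in X_{i-1}\cap X_i$. An atom that $\alpha_{i-1}$ passes to $\alpha_i$ has all
its variables in $X_{i-1}\cap X_i$. So $P$ derives a goal on $J$ by applying
$\alpha_i$ in the $i$-th copy, and therefore $J$ has no solution.

Suppose that $E_1\circ\dots\circ E_\ell\neq\emptyset$. Then there are solutions
$f_i$ of $I_{\upharpoonright X_{i-1}\cup X_i}$, for $i=1,\dots,\ell$, such that
$f_{i-1}$ and $f_i$ agree on $X_{i-1}$ for each $i>1$. But then
$(v,i)\mapsto f_i(v)$ is a well-defined solution of $J$, a contradiction.
\end{proof}

\begin{thm*}[Theorem~\ref{thmMain} restated, with a bound]
Let $\A$ have a chain of Hagemann-Mitschke polymorphisms and let $P$ be a linear
Datalog program that decides $\CSP(\A)$. Let $k\geq 1$ bound both the number of
variables in a rule of $P$ and the arities of the basic relations of $\A$. Then
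$\prog_\A^r$ decides $\CSP(\A)$ for
\[
 r=2k+k(N+1)\bigl(3\cdot2^{N^2}+4\bigr),\qquad\text{where }N=|A|^k.
\]
\end{thm*}
\begin{proof}
We have seen that $\prog_\A^r$ derives no goal on instances that have a
solution. If $I$ has no solution, apply Theorem~\ref{thmPaths} to the path from
Lemma~\ref{lemUnfold}. As $r=2k+(N+1)M$, we get
$\vdash_r\emptyset(\chi_0,\chi_\ell)$. By Observation~\ref{obsDerive}, the
program $\prog_\A^r$ derives an empty relation on $I$, and that is a goal.
\end{proof}

\section{Conclusions}

Our proof does not need $\A$ to be a core, and our bound on $r$ does not depend
on $n$. We chose the bound for ease of proof, but a small change makes it
polynomial in $N$. In the notation of the proof of Lemma~\ref{lemTight}, suppose
that $i\leq j$ and that fewer than $2^d$ of the indices $i,\dots,j-1$ are
non-recurrent. Then
\[
 \vdash_{r+5k(d+1)}(\theta_i\Rightarrow\theta_j).
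\]
Indeed, if all these indices are recurrent, then Lemma~\ref{lemStack}(1) with
$s=4k$ leads from the tautology $\theta_i\Rightarrow\theta_i$ to
$\theta_i\Rightarrow\theta_j$, one index at a time. Otherwise, let $h$ be a
median non-recurrent index. Obtain $\theta_i\Rightarrow\theta_h$ and
$\theta_{h+1}\Rightarrow\theta_j$ by induction on $d$, and combine them with
$\phi_{h+1}$ by Lemma~\ref{lemStack}(2) with $s=5k$. Taking $i=1$, $j=\ell$,
$d=N^2$ and combining the result with $\theta_1$, we see that $3kK$ can be
replaced by $5k(N^2+2)$ throughout. Thus $O(k|A|^{3k})$ variables suffice in
Theorem~\ref{thmMain}.

The hypothesis of linearity enters only through Lemma~\ref{lemUnfold}. The
symmetric Datalog conjecture of B.~Larose and P.~Tesson~\cite{LT} amounts to
saying that Datalog would do in place of linear Datalog. A general Datalog
derivation unfolds into a tree rather than a path, and our argument does not
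address that case.

\end{document}
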